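# Convergence and sharp thresholds for reaction–diffusion equations on $\mathbb R^N$ without compact support

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded nonnegative solutions of $u_t=\Delta u+f(u)$ on $\mathbb R^N$, $N\ge2$, with $f(0)=0>f'(0)$. The initial data need only be small at infinity: we assume no symmetry, integrability or decay rate. We prove that Jones' reflection inequality, classical for compactly supported data, holds exactly above every positive level at large times. We deduce that, for generic $f$, every such solution converges to a single steady state. For bistable $f$, the threshold between extinction and propagation is sharp and the threshold solution converges to one ground state. We also exclude bubbling. No uniqueness or nondegeneracy of ground states is assumed.

## 1. Introduction

Throughout, $N\ge2$, $f\in C^1(\mathbb R)$ and $f(0)=0>f'(0)$. We consider
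$$u_t=\Delta u+f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0\ge0. \tag{1}$$
Let $F(s)=\int_0^sf$, and let $b\in(0,\infty]$ be the first positive zero of $f$. We call a solution **admissible** if it is global, bounded and nonnegative, and
$$\limsup_{|x|\to\infty}u(x,t_0)<b\quad\text{for some }t_0\ge0 .$$
This includes every bounded solution whose datum lies in $C_0(\mathbb R^N)$, or in $L^q\cap L^\infty$ with $1\le q<\infty$.

Suppose $f(\gamma)=0>f'(\gamma)$. A **ground state based at $\gamma$** is a solution $\varphi>\gamma$ of $\Delta\varphi+f(\varphi)=0$ that tends to $\gamma$ at infinity. It is radially decreasing about some point [LN], and $\varphi-\gamma$ and its first two derivatives decay exponentially.

### Previous results

In one dimension, convergence and sharp thresholds are due to Zlatoš [Z] and Du–Matano [DM1] for compactly supported data. Matano–Poláčik [MP] treated data in $C_0(\mathbb R)$ using the zero number, which is unavailable for nonradial solutions in higher dimensions. For $N\ge2$, the best results we know are the following.

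* **Compact support.** Poláčik [P1] proved sharpness of the threshold. With [BJP], this gives convergence of the threshold solution. Du–Poláčik [DP] proved convergence of all bounded nonnegative solutions, under a nondegeneracy condition on certain zeros of $f$.
* **Radial data.** Muratov–Zhong [MZ] proved sharp thresholds for radially decreasing $L^2$ data. Poláčik [P2] proved convergence for radial data with a linearly stable limit at infinity.
* **Conditional results.** Földes–Poláčik [FP] proved convergence if the solution is already known to decay in $x$ uniformly in $t$. Du–Matano [DM2] described the fronts for general data if the solution is already known to converge to a positive constant.
* **General $H^1$ data.** Restrepo [R] proved convergence, with an exponential rate, for $N\ge3$ and $f(u)=-a_0u+\sum a_lu^{p_l}$ with $a_l\ge0$ and $1<p_l<N/(N-2)$. His general version assumes a unique nondegenerate ground state, a bubble decomposition, and convexity-type conditions on $f$.

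For bistable $f$ with $f'(0)<0$, Muratov and Zhong [MZ, §1] record that "the case of non-symmetric initial data that do not have a sufficiently fast (exponential) decay at infinity remains open". Feireisl [Fe] asked whether a solution with general data can *bubble*, that is, split into ground states that drift apart. Restrepo [R] recalls this question and gives a partial answer.

### New results

For $x\ne y$ put
$$\Lambda(x,y)=\frac{|x|^2-|y|^2}{2|x-y|}.$$
This is the signed distance from the origin to the hyperplane bisecting $x$ and $y$.

**Theorem 1 (reflection).** *Let $u$ be admissible and $\delta>0$. There are $R,T>0$ such that*
$$t\ge T,\quad u(x,t)\ge\delta,\quad \Lambda(x,y)\ge R\quad\Longrightarrow\quad u(y,t)\ge u(x,t).$$

For compactly supported data this is Jones' lemma [J]. Since $\Lambda(x,y)\ge(|x|-|y|)/2$ when $|x|>|y|$, Theorem 1 gives
$$t\ge T,\quad u(x,t)\ge\delta,\quad |y|\le|x|-2R\quad\Longrightarrow\quad u(y,t)\ge u(x,t). \tag{2}$$

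Define
$$\Gamma=\{\gamma\ge0: f(\gamma)=0,\ F(\gamma)\ge F(s)\text{ for all }0\le s<\gamma\}.$$
Let $\Gamma_*$ be the subset where these inequalities for $F$ are strict. Note that $0\in\Gamma_*$. The following condition is modelled on [DP]. It holds whenever all zeros of $f$ are simple.

**(H)** $f'(\gamma)<0$ for every $\gamma\in\Gamma$.

**Theorem 2 (convergence).** *Assume* (H) *and let $u$ be admissible. There are $\gamma\in\Gamma_*$, $c>0$ and a steady state $\varphi$, equal either to $\gamma$ or to a ground state based at $\gamma$, such that*
$$\sup_{|x|\le ct}|u(x,t)-\varphi(x)|\to0\quad\text{as }t\to\infty .$$
*If $\gamma=0$, the convergence is uniform on $\mathbb R^N$.*

**Theorem 3 (sharp threshold).** *Suppose that $0<b<1$, that $f>0$ on $(b,1)$, that $f<0$ on $(1,\infty)$, and that $F(1)>0$.*

(a) *Every admissible solution converges uniformly to $0$ (extinction), locally uniformly to $1$ (propagation), or uniformly to a ground state based at $0$.*

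(b) *Let $u^\sigma$, $0\le\sigma\le1$, be admissible solutions. Suppose that $u_0^\sigma\le u_0^\tau$ for $\sigma<\tau$, with strict inequality on a set of positive measure. Suppose also that, for some $q\in[1,\infty]$, $\|u_0^\tau-u_0^\sigma\|_{L^q}\to0$ as $\tau\to\sigma$. If $u^0$ goes extinct and $u^1$ propagates, there is $\sigma^*\in(0,1)$ with extinction for $\sigma<\sigma^*$, propagation for $\sigma>\sigma^*$, and convergence to a ground state for $\sigma=\sigma^*$.*

**Theorem 4 (no bubbling).** *Let $u$ be admissible. Condition* (H) *is not assumed.*

(a) *There are no sequences $t_j\to\infty$, $|x_j|\to\infty$ along which $u(x_j+\cdot,t_j)$ converges locally uniformly to a ground state.*

(b) *If $\sup_t\|u(\cdot,t)\|_{L^q}<\infty$ for some $q\in[1,\infty)$, then $u$ converges in $L^q\cap L^\infty$ to $0$ or to a single ground state based at $0$.*

Theorem 3 settles the problem recorded in [MZ] for all $N\ge2$. Theorem 4 answers Feireisl's question negatively for bounded solutions.

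We do not treat $f'(0)\ge0$, and we claim no rate of convergence. Some hypothesis at $0$ is necessary: when $f'(0)=0$, bounded positive solutions with data in $C_0$ need not converge [PY].

### The idea

Our argument has a parallel in the work of Chen, Lou, Zhou and Giletti [CLZG] on threshold solutions near a wall. There, a ground state at distance $y(t)$ from the wall obeys
$$\dot y=c\,e^{-2\lambda y}+O(e^{-3\lambda y})+O(e^{-2\nu t}).$$
The first term is the interaction with the mirror image. The last is the memory of the initial datum. Because the drift is slow, it dominates this exponentially decaying memory.

In our setting, every distant hyperplane is a Dirichlet wall for the difference between $u$ and its reflection. The tail of $u_0$ spoils the sign of this difference by $O(e^{-\nu t})$. We let the walls drift outward at speed $t^{-2}$, which dominates the error but moves them only a finite distance.

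The spectral analysis of [CLZG] requires a nondegenerate ground state. We use a two-point maximum principle, a technique familiar from [AC]. Trading a decaying error for a bounded shift also recalls Fife–McLeod [FM].

## 2. Preliminaries

Besides standard parabolic estimates and comparison principles, we use the following special case of the convergence theorem of [FP].

**Theorem FP.** *Let $g\in C^1(\mathbb R)$ with $g(0)=0>g'(0)$. Let $v$ be a bounded nonnegative classical solution of*
$$v_t=\Delta v+g(v)+h(x,t)\quad\text{on }\mathbb R^N\times[0,\infty)$$
*with $\lim_{|x|\to\infty}\sup_{t\ge0}v(x,t)=0$. Suppose that, for each $\alpha\in(0,1)$, the norm $\|h\|_{C^\alpha(\mathbb R^N\times[t,\infty))}$ decays exponentially in $t$. Then $v(\cdot,t)$ converges uniformly to $0$ or to a positive solution of $\Delta\phi+g(\phi)=0$ that vanishes at infinity.*

Let $u$ be admissible. After a time shift, $u(\cdot,0)\le a$ outside a ball $B_{r_0}$, for some $a\in(0,b)$. Fix $M\ge\max(a,\sup u)$ and put $L=\max_{[0,M]}|f'|$. Fix $G>0$ such that $|\nabla u|\le G$ for $t\ge1$.

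**Lemma 5.** *There are $\mu,c_1,C_1>0$ such that*
$$u(x,t)+|\nabla u(x,t)|\le C_1e^{-\mu t}\qquad\text{for }t\ge1,\ |x|\ge c_1t-1 .$$

*Proof.* Choose $\mu>0$ with $f(s)\le-\mu s$ on $[0,a]$. The solution of $\xi'=f(\xi)$, $\xi(0)=a$ satisfies $0<\xi\le ae^{-\mu t}$.

The function $(u-\xi)^+$ is a subsolution of $z_t=\Delta z+Lz$. Initially it is at most $Me^{r_0-x\cdot n}$, for every unit vector $n$. Hence
$$u(x,t)\le ae^{-\mu t}+Me^{r_0+(L+1)t-|x|}.$$
Take $c_1=L+1+\mu$. Since $|u_t-\Delta u|\le Lu$, the interior estimate on $B_1(x)\times[t-1,t]$ gives the gradient bound. ∎

## 3. Proof of Theorem 1

**Step 1: the two-point function.** It suffices to treat small $\delta$. We may therefore assume that
$$f'\le-2\nu\ \text{ on }[0,\delta],\qquad\text{for some }0<\nu<\mu .$$
Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,\delta/2]$ and $\psi=0$ on $[\delta,\infty)$. Set
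$$P=\|\psi'\|_\infty+\|\psi''\|_\infty,\qquad \varepsilon(t)=e^{-\nu t},\qquad \omega(r)=1-e^{-r}.$$
For $r\ge0$,
$$\tfrac12\min(1,r)\le\omega(r)\le\min(1,r),\qquad 0<\omega'\le1,\qquad\omega''<0 .$$

Choose $T\ge1$ so that, for all $t\ge T$,
$$C_1e^{-\mu t}\le\tfrac12\min(\delta,\varepsilon(t)),\qquad PG\varepsilon(t)\le\nu,\qquad P\varepsilon(t)\big[G(\tfrac12+c_1t)+2\big]\le t^{-2}. \tag{3}$$
Put $R=c_1T+1$ and $\lambda(t)=R-1/t$, and let
$$D=\{(x,y,t): t\ge T,\ x\ne y,\ \Lambda(x,y)\ge\lambda(t)\}.$$
For $\eta>0$ and $K=L+1$ define
$$Z(x,y,t)=u(x,t)-u(y,t)-\varepsilon(t)\,\psi(u(x,t))\,\omega(|x-y|)-\eta e^{Kt}.$$
We claim that $Z<0$ on $D$. The theorem follows on letting $\eta\to0$, because $\lambda<R$ and $\psi=0$ on $[\delta,\infty)$.

Write $r=|x-y|$ and $n=(x-y)/r$. Direct computation gives
$$\Lambda=n\cdot x-\frac r2,\qquad \nabla_x\Lambda=\frac n2+\frac{x-(n\cdot x)n}{r},\qquad \Lambda(x+sn,y+sn)=\Lambda(x,y)+s. \tag{4}$$
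In particular, $|y|<|x|$ and $|x|>c_1T$ on $D$.

**Step 2: a first contact point.** Let $(x,y,t)\in D$ with $|x|\ge c_1t$. Lemma 5 and (3) give $\psi(u(x,t))=1$ and
$$u(x,t)-u(y,t)\le\tfrac12\varepsilon(t)\min(1,r)\le\varepsilon(t)\omega(r).$$
Here we use the gradient bound if $r\le1$, and $u(y,t)\ge0$ if $r\ge1$. So $Z<0$ at such points. This covers all points of $D$ with $t=T$.

Consequently, at any point of $D$ where $Z\ge0$,
$$|y|<|x|<c_1t\qquad\text{and}\qquad r\ge\eta/G .$$
Over a compact time interval, these points therefore form a compact set. If the claim fails, there is a first time $t>T$ and a point $(x,y,t)\in D$ with $Z=0$, while $Z\le0$ on $D$ up to time $t$.

From now on everything is evaluated at this point. The symbols $\psi,\psi',\psi''$ are evaluated at $u(x,t)$, and $p=\nabla u(x,t)$.

**Step 3: first-order conditions.** The pair $(x,y)$ maximizes $Z(\cdot,\cdot,t)$ subject to $\Lambda\ge\lambda(t)$. By (4), $n\cdot(\nabla_x+\nabla_y)\Lambda=1$, so the constraint is regular. Hence there is a multiplier $m\ge0$, equal to zero if the constraint is inactive, with
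$$\nabla_{(x,y)}Z=-m\nabla_{(x,y)}\Lambda . \tag{5}$$

By (4), the curve
$$s\mapsto\big(x+(\lambda(s)-\lambda(t))n,\ y+(\lambda(s)-\lambda(t))n,\ s\big),\qquad T\le s\le t,$$
lies in $D$. Along it, $Z$ is maximal at $s=t$. Differentiating and using (5), we obtain
$$Z_t\ge m\lambda'(t)=mt^{-2}. \tag{6}$$
This is the gain from the drift of the wall.

The $x$-component of (5) reads
$$Ap=\varepsilon\psi\omega' n-m\nabla_x\Lambda,\qquad A:=1-\varepsilon\omega\psi'\ge1 .$$
By (4), $n\cdot\nabla_x\Lambda=\frac12$ and $\omega|\nabla_x\Lambda|\le\frac12+|x|$. Therefore
$$p\cdot n\ge-\frac m2,\qquad \omega|p|\le\varepsilon\psi\omega+m(\tfrac12+c_1t).$$
Using $|p|\le G$, $\psi'\le0$ and (3), we get
$$\begin{aligned}
\varepsilon\omega\psi''|p|^2+4\varepsilon\psi'\omega'\,p\cdot n
&\le PG\varepsilon^2\psi\omega+P\varepsilon\big[G(\tfrac12+c_1t)+2\big]m\\
&\le\nu\varepsilon\psi\omega+mt^{-2}.
\end{aligned}\tag{7}$$

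**Step 4: the second-order condition.** Let $S$ be the reflection that exchanges $x$ and $y$. For $x'$ near $x$ we have $\Lambda(x',Sx')=\Lambda(x,y)$. So $x'\mapsto Z(x',Sx',t)$ has a local maximum at $x$, and its Laplacian there is nonpositive.

The function $u(Sx',t)$ solves the same equation as $u$. Near $x$, the function $|x'-Sx'|$ is affine with gradient $2n$. Applying $\partial_t-\Delta_{x'}$ to $Z(x',Sx',t)$ and using (6) gives
$$\begin{aligned}
mt^{-2}\le{}& f(u(x,t))-f(u(y,t))+\nu\varepsilon\psi\omega-K\eta e^{Kt}\\
&-\varepsilon\omega\psi' f(u(x,t))+4\varepsilon\psi\omega''\\
&+\varepsilon\omega\psi''|p|^2+4\varepsilon\psi'\omega'\,p\cdot n .
\end{aligned}\tag{8}$$
The second line is nonpositive, since $\omega''<0$, $\psi'\le0$, and $f\le0$ on the support of $\psi'$. The third line is bounded by (7).

For the first line, $Z=0$ means that $u(x,t)-u(y,t)=\varepsilon\psi\omega+\eta e^{Kt}>0$. If $u(x,t)\le\delta$, both values of $u$ lie in $[0,\delta]$. If $u(x,t)>\delta$, then $\psi=0$. In both cases,
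$$f(u(x,t))-f(u(y,t))\le-2\nu\varepsilon\psi\omega+L\eta e^{Kt}.$$
Thus (8) yields $mt^{-2}\le mt^{-2}-\eta e^{Kt}$, a contradiction. ∎

## 4. The level at infinity

For an admissible solution define
$$\beta=\lim_{r\to\infty}\ \sup\{u(x,t):|x|\ge r,\ t\ge r\}.$$

**Lemma 6.** *We have $f(\beta)=0$. For every $\theta<\beta$ and $\ell>0$, there are arbitrarily large times $t$ at which $u(\cdot,t)\ge\theta$ on $B_\ell$.*

*Proof.* We may assume $\beta>0$. Choose $|x_j|,t_j\to\infty$ with $u(x_j,t_j)\to\beta$. By (2) with $\delta=\beta/2$, for large $j$,
$$u(\cdot,t_j)\ge u(x_j,t_j)\quad\text{on }B_{|x_j|-2R}.$$
This proves the second assertion.

A subsequence of $u(x_j/2+\cdot,t_j+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to a solution $U$ on $\mathbb R^N\times\mathbb R$. We have $U\le\beta$ everywhere and $U(\cdot,0)\equiv\beta$. Hence $U_t=\Delta U=0$ at time $0$, and $f(\beta)=0$. ∎

The next lemma is a classical construction of Aronson and Weinberger [AW].

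**Lemma 7.** *Let $\theta>0$ satisfy $f(\theta)>0$ and $F(\theta)>F(s)$ for $0\le s<\theta$. There are $\ell,k>0$ with the following property. If $u$ is admissible and $u(\cdot,t_1)\ge\theta$ on $B_\ell$, then $u(x,t)\ge\theta$ for $|x|\le k(t-t_1)$.*

*Proof.* Consider
$$Q''+2kQ'+f(Q)=0,\qquad Q(0)=\theta,\quad Q'(0)=0 .$$
For $k=0$ we have $Q'^2/2=F(\theta)-F(Q)$, so $Q$ decreases and crosses zero transversally. By continuous dependence and $Q''(0)<0$, this persists for a small $k>0$. That is, for some $s_*>0$, $Q'<0$ on $(0,s_*]$ and $Q(s_*)=0$.

Extend $Q$ by $\theta$ on $(-\infty,0]$ and by $0$ on $[s_*,\infty)$. Put $\ell_0=(N-1)/k$ and $\underline u=Q(|x|-\ell_0-k(t-t_1))$. Where $0<\underline u<\theta$ and $t\ge t_1$,
$$\underline u_t-\Delta\underline u-f(\underline u)=Q'\Big(k-\frac{N-1}{|x|}\Big)\le0 .$$
The constants $\theta$ and $0$ are subsolutions, the inner junction is $C^1$, and the outer junction is a convex corner. So $\underline u$ is a weak subsolution. Take $\ell=\ell_0+s_*$ and compare. ∎

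If $0<\gamma\in\Gamma_*$ and $f>0$ immediately to the left of $\gamma$, then Lemma 7 applies to every $\theta<\gamma$ close enough to $\gamma$.

The next lemma uses the curvature of spheres, so it needs $N\ge2$.

**Lemma 8.** *Let $\gamma\ge0$ satisfy $f(\gamma)=0>f'(\gamma)$. Suppose $F\le F(\gamma)$ on $[\gamma,\bar\beta]$ for some $\bar\beta>\max(\gamma,\beta)$. Then $\beta\le\gamma$.*

*Proof.* Choose $\kappa>0$ and $0<d<\bar\beta-\gamma$ with $f(\gamma+v)\le-\kappa^2v$ for $0\le v\le d$. For large $\rho$, solve
$$V''=\frac{N-1}{\rho-s}V'-f(\gamma+V),\qquad V(0)=\frac1\rho,\quad V'(0)=0 .$$
Let $(0,s_1)\subset(0,\rho/2)$ be the maximal interval on which $V'>0$ and $V<\bar\beta-\gamma$. It is nonempty because $V''(0)>0$. The positive constants $C,c',c''$ below do not depend on $\rho$.

While $V\le d$, we have $V''\ge\kappa^2V$. Hence
$$V'^2\ge\kappa^2(V^2-\rho^{-2}),\qquad V\ge\rho^{-1}\cosh(\kappa s).$$
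So $V$ reaches $d$ at some $s_0<s_1$ with $s_0\le C\log\rho$, and
$$\int_0^{s_0}V'^2\,ds\ge\kappa\int_{1/\rho}^d\sqrt{v^2-\rho^{-2}}\,dv\ge c' .$$

The energy $E=V'^2/2+F(\gamma+V)-F(\gamma)$ satisfies
$$E(0)\ge-C\rho^{-2},\qquad E'=\frac{N-1}{\rho-s}V'^2\ge\frac{V'^2}{\rho}.$$
Thus $V'^2/2\ge E\ge c''/\rho$ on $[s_0,s_1)$. It follows that $s_1\le C\log\rho+C\sqrt\rho<\rho/2$ and that $V(s_1)=\bar\beta-\gamma$.

Put $\rho_1=\rho-s_1>\rho/2$ and define
$$W(x)=\begin{cases}\gamma+V(\rho-|x|),&\rho_1\le|x|\le\rho,\\ \gamma+1/\rho,&|x|\ge\rho.\end{cases}$$
This is a $C^1$ stationary supersolution in $\{|x|>\rho_1\}$. It equals $\bar\beta$ on the boundary and is at least $1/\rho$ everywhere.

Let $\tau=\rho/(2c_1)$. For large $\rho$, Lemma 5 gives
$$u(x,\tau)\le C_1e^{-\mu\tau}\le1/\rho\qquad\text{for }|x|\ge\rho_1 .$$
Since $\bar\beta>\beta$, for large $\rho$ we also have $u\le\bar\beta$ when $|x|=\rho_1$ and $t\ge\tau$. By comparison, $u\le W$ for $|x|\ge\rho_1$, $t\ge\tau$. Therefore $\beta\le\gamma+1/\rho$. Let $\rho\to\infty$. ∎

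## 5. Convergence

The reduction to Theorem FP below follows the strategy of [DP].

**Proposition 9.** *Suppose that $\beta\in\Gamma_*$ and $f'(\beta)<0$. Then the conclusion of Theorem 2 holds with $\gamma=\beta$.*

*Proof.* Write $\gamma=\beta$. Choose $\kappa,d>0$ with $f'\le-\kappa^2$ on $[\gamma-d,\gamma+d]$.

*Upper bound.* For some $r_1>0$ we have $u\le\gamma+d$ on $\{|x|\ge r_1,\ t\ge r_1\}$. On this set, $(u-\gamma)^+$ is a subsolution of
$$z_t=\Delta z-\kappa^2z . \tag{9}$$
By comparison, on the same set,
$$(u-\gamma)^+\le e^{-\kappa^2(t-r_1)}\,e^{(t-r_1)\Delta}\big[(u(\cdot,r_1)-\gamma)^+\big]+d\,e^{-\kappa(|x|-r_1)}. \tag{10}$$

*Lower bound.* If $\gamma=0$, then $u\ge\gamma$ and we put $c=1$. If $\gamma>0$, Lemmas 6 and 7 give $k,t_1>0$ such that $u\ge\gamma-d$ in the cone $|x|\le k(t-t_1)$. In this cone, $(\gamma-u)^+$ is a subsolution of (9) and is at most $d$.

Choose $a_1>0$ with $a_1k+a_1^2+Na_1\le\kappa^2$. Then
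$$d\exp\Big(a_1\big(\sqrt{1+|x|^2}-k(t-t_1)\big)\Big)$$
is a supersolution of (9) that is at least $d$ on the boundary of the cone. It therefore bounds $(\gamma-u)^+$ in the cone. Put $c=k/4$.

In both cases, there are $C_2,\mu_2>0$ such that, for large $t$ and $|x|\le2ct$,
$$-C_2e^{-\mu_2t}\le u-\gamma\le C_2\big(e^{-\mu_2t}+e^{-\kappa|x|}\big). \tag{11}$$

*Cut-off.* Take a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $t$, set
$$\chi=\chi_0(|x|-ct),\qquad v=\chi\,(u-\gamma+C_2e^{-\mu_2t}),\qquad g(s)=f(\gamma+s).$$
By (11), $v\ge0$. On the support of $v$ we have $t\ge(|x|-1)/c$. So (11) also shows that $v\to0$ as $|x|\to\infty$, uniformly in $t$.

The function $v$ solves $v_t=\Delta v+g(v)+h$, where
$$h=\chi\big(f(u)-\mu_2C_2e^{-\mu_2t}\big)-g(v)+(\chi_t-\Delta\chi)(u-\gamma+C_2e^{-\mu_2t})-2\nabla\chi\cdot\nabla u .$$
We estimate $h$ in three regions.

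* For $|x|\le ct$, we have $h=O(e^{-\mu_2t})$, since $f$ is locally Lipschitz.
* For $ct\le|x|\le ct+1$, both $u-\gamma$ and $\nabla u$ are exponentially small in $t$, by (11) and interior estimates. Hence so is $h$.
* For $|x|\ge ct+1$, we have $h=0$.

By Schauder estimates, $h$ is bounded in space-time $C^\alpha$ for every $\alpha<1$. Interpolation then gives exponential decay of each of these norms.

After a time shift, Theorem FP shows that $\gamma+v$ converges uniformly to some $\varphi$, which is either $\gamma$ or a ground state based at $\gamma$. On $\{|x|\le ct\}$ we have $u=\gamma+v-C_2e^{-\mu_2t}$, which gives the stated convergence. If $\gamma=\beta=0$, both $u$ and $\varphi$ tend to zero uniformly on $\{|x|\ge ct\}$ as $t\to\infty$. ∎

**Proof of Theorem 2.** By Lemma 6, $f(\beta)=0$. Let $\gamma$ be the smallest maximizer of $F$ on $[0,\beta]$. It is an endpoint or an interior critical point, so $f(\gamma)=0$. Thus $\gamma\in\Gamma_*$, and $f'(\gamma)<0$ by (H).

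Suppose $\gamma<\beta$. Either $F(\beta)<F(\gamma)$, or else $\beta\in\Gamma$ and so $f'(\beta)<0$. In both cases, $F\le F(\gamma)$ on $[\gamma,\bar\beta]$ for some $\bar\beta>\beta$. Lemma 8 gives $\beta\le\gamma$, a contradiction. Hence $\beta=\gamma$, and Proposition 9 applies. ∎

**Proof of Theorem 4.** (a) Suppose that $u(x_j+\cdot,t_j)\to\varphi$, where $\varphi$ is a ground state based at $\gamma\ge0$. We may assume $x_j/|x_j|\to n$. Apply (2) with $\delta=\varphi(0)/2$, $x=x_j$ and $y=x_j-sx_j/|x_j|$. In the limit,
$$\varphi(-sn)\ge\varphi(0)>\gamma\qquad\text{for all }s\ge2R .$$
This contradicts $\varphi\to\gamma$ at infinity.

(b) Lemma 6 and the $L^q$ bound force $\beta=0$. Proposition 9 gives uniform convergence. In (10), the first term on the right tends to zero in $L^q$, and the second is a fixed $L^q$ function. So the convergence also holds in $L^q$. ∎

## 6. Sharp thresholds

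The last ingredient is the familiar instability of ground states.

**Lemma 10.** *Let $u,\tilde u$ be admissible, with $u_0\le\tilde u_0$ and strict inequality on a set of positive measure. Let $f(\gamma)=0>f'(\gamma)$. Then $u$ and $\tilde u$ cannot both converge locally uniformly to ground states based at $\gamma$.*

*Proof.* Suppose they converge to ground states $\varphi\le\tilde\varphi$ based at $\gamma$. Choose $d>0$ with $f'<0$ on $[\gamma,\gamma+d]$.

*The limits coincide.* Otherwise $\varphi<\tilde\varphi$ by the strong maximum principle. Then $\max\varphi<\max\tilde\varphi$, so no translate $\varphi_s=\varphi(\cdot-se_1)$ equals $\tilde\varphi$.

The set $\{s\ge0:\varphi_s\le\tilde\varphi\}$ is nonempty and compact. Let $s_*$ be its maximum. Again by the strong maximum principle, $\varphi_{s_*}<\tilde\varphi$.

Take a closed ball outside which $\varphi_s\le\gamma+d$ for all $s\in[s_*,s_*+1]$. For $s$ slightly larger than $s_*$, we have $\varphi_s<\tilde\varphi$ on this ball. The difference $\varphi_s-\tilde\varphi$ vanishes at infinity. It has no positive maximum outside the ball, since at such a point
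$$\Delta(\varphi_s-\tilde\varphi)=f(\tilde\varphi)-f(\varphi_s)>0 .$$
So $\varphi_s\le\tilde\varphi$ everywhere, contradicting the maximality of $s_*$.

*The common limit is unstable.* Let
$$I(\zeta)=\int\big(|\nabla\zeta|^2-f'(\varphi)\zeta^2\big).$$
The function $\partial_1\varphi\in H^1$ solves the linearized equation and changes sign. Testing with its positive part gives $I((\partial_1\varphi)^+)=0$.

If $I\ge0$ on $H^1$, then $(\partial_1\varphi)^+$ minimizes $I$. It is then a nontrivial nonnegative solution of the linearized equation that vanishes on an open set, which is impossible. Hence, on some large ball $B$, the principal Dirichlet eigenfunction $\zeta>0$ satisfies
$$\Delta\zeta+f'(\varphi)\zeta=\lambda_1\zeta\qquad\text{with }\lambda_1>0 .$$

The difference $w=\tilde u-u$ is positive for $t>0$. It solves $w_t=\Delta w+V(x,t)w$, where $V(\cdot,t)\to f'(\varphi)$ uniformly on $B$. The outer normal derivative of $\zeta$ is nonpositive, so Green's formula gives
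$$\frac d{dt}\int_Bw\zeta\ge\frac{\lambda_1}2\int_Bw\zeta$$
for large $t$. This contradicts the boundedness of $w$. ∎

Together with Theorem 2, Lemma 10 gives sharp thresholds for multistable equations as well. Under (H), in any strictly ordered family of admissible solutions, all members converge to constants, with at most one exception for each $\gamma\in\Gamma_*$.

**Proof of Theorem 3.** (a) By Lemma 6, $\beta\in\{0,b,1\}$. Since $F\le0$ on $[0,\bar\beta]$ for some $\bar\beta>b$, Lemma 8 with $\gamma=0$ excludes $\beta=b$. If $\beta=0$, Proposition 9 gives extinction or uniform convergence to a ground state.

If $\beta=1$, apply Lemmas 6 and 7 with $\theta$ arbitrarily close to $1$. They give $\liminf_{t\to\infty}u\ge1$, locally uniformly. Comparison with $\xi'=f(\xi)$ gives $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le1$. Thus $u$ propagates.

(b) Let $L$ now be a Lipschitz constant for $f$ on $[0,\sup u^1]$. Then
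$$|u^\tau-u^\sigma|(\cdot,t)\le e^{Lt}e^{t\Delta}|u_0^\tau-u_0^\sigma| .$$
So $\sigma\mapsto u^\sigma(\cdot,t)$ is continuous in $L^\infty$ for each $t>0$.

Extinction occurs if and only if $\|u^\sigma(\cdot,t)\|_\infty<b$ for some $t>0$. Fix $\theta<1$ and $\ell$ as in Lemma 7. By that lemma and part (a), propagation occurs if and only if $u^\sigma(\cdot,t)>\theta$ on $\overline{B_\ell}$ for some $t>0$.

Both conditions are open in $\sigma$. By comparison, they hold exactly on intervals $[0,\sigma_*)$ and $(\sigma^*,1]$, with $0<\sigma_*\le\sigma^*<1$. By part (a), $u^\sigma$ converges to a ground state based at $0$ for every $\sigma\in[\sigma_*,\sigma^*]$. Lemma 10 forces $\sigma_*=\sigma^*$. ∎
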